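# The largest effect of exotic looped trajectories in double-slit experiments with matter waves

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much looped trajectories can increase a detection probability in a double-slit experiment. Loops of all orders are summed, with flux conserved, for an arbitrary passive apparatus that returns a particle to the slit plane with probability at most $R$. The largest increase is $2R-R^2$ for $R\le(3-\sqrt5)/2$. It then follows an explicit algebraic curve, and it equals one for $R\ge 2\sqrt2-2$. For every $R$ we describe an ideal neutron apparatus that attains the maximum, and we give an exact relation between the Sorkin parameter, the fringe visibility and the axial phase. At $R=2\sqrt2-2\approx0.83$ the Sorkin parameter at the central maximum is $\kappa=1$, against the value $0.2$ reported earlier for neutrons. No neutron is then detected with one slit open, and every neutron is detected with both open.

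## I. Introduction

Paths that cross a double slit more than once entered the theory of interference with the path-integral calculation of Yabuki [1]. They became important when Sorkin's test of Born's rule [2] was carried out with three slits [3], because they give a nonzero Sorkin parameter $\kappa$ within ordinary wave mechanics [4,5]. For a bare screen and a short wavelength the effect is very small [5,6], and experiments with molecules and atoms have given only upper limits [7,8].

Larger values have been reached with electromagnetic waves. Rengaraj *et al.* measured deviations of up to 6% with microwaves [9]. Magaña-Loaiza *et al.* connected three slits through surface plasmons and obtained $|\kappa|\approx0.25$ [10]. Nonlinear media also produce higher-order interference [11], by a mechanism that we do not consider.

For matter waves, Vieira *et al.* [12] applied the one-dimensional model of Ref. [13] to two slits. Keeping one loop, they found to first order that $\kappa$ on the axis is a visibility times the cosine of an axial phase. By adjusting the slits they reported $|\kappa_{\max}|\approx0.2$ for neutrons. Related work marked the exotic paths with internal states and cavities [14,15], reaching a relative probability of about 1% [15], and extended the model to biphotons [16]. Loop fractions just below 1% were recently computed for walking droplets [17]. These works evaluate particular setups. To our knowledge, the largest possible effect has not been determined.

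Here we solve that optimization problem for thin absorbing slits with arbitrary passive surroundings. As in Ref. [10], a large effect requires a structure that carries the wave from one slit to the other, and we measure this resource by the return probability $R$.

Several ingredients are known. The sum over multiple reflections is standard [18], and so are the transmission bounds for two barriers in a single channel [19]. Spoiling a resonator with an absorber is the principle of resonant interaction-free measurement [20]. The use of an internal state to single out exotic paths comes from Refs. [14,15]. Our contribution is the exact optimum for any number of modes, together with double-slit setups that attain it.

Section II sums the loops and reexamines the estimate of Ref. [12]. Section III solves a setup in which each slit is imaged onto the other. Section IV gives the optimum and applies it to neutrons, and section V contains our concluding remarks. The two halves of the optimality proof are in the appendices.

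## II. Double-slit experiment with looped trajectories of all orders

A particle of mass $m$ and fixed energy travels along $z$ and meets a thin absorbing mask at $z=0$. The mask multiplies the wave by $F=F_1+F_2$, with $0\le F\le1$ and slits centered at $x=\mp d/2$. The slits may be sharp, or Gaussian with $F_{1,2}=\exp[-(x\pm d/2)^2/2\beta^2]$ and $d\gg\beta$, in which case we neglect their exponentially small overlap. Waves are vectors in the transverse Hilbert space, which may include spin. Their squared norm is their flux, and the source emits $\psi_0$ with $\|\psi_0\|=1$.

Four linear operators describe the surroundings:

- $T_1$ carries the wave from the source to the mask.
- $T_2$ carries it from the mask to the screen.
- $A$ returns a forward wave to the mask from the downstream side.
- $B$ returns a backward wave to the mask from the upstream side.

We call the apparatus passive if neither side creates flux, so that for all $\psi,y,v$

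$$\|T_1\psi+By\|^2\le\|\psi\|^2+\|y\|^2,\qquad \|T_2v\|^2+\|Av\|^2\le\|v\|^2. \tag{1}$$

Its return probability is at most $R<1$ if

$$\|A\|^2\le R,\qquad \|B\|^2\le R. \tag{2}$$

We assume neither symmetry nor reciprocity, and losses are allowed.

The forward wave behind the mask obeys $v=FT_1\psi_0+FBFAv$. Since $\|FBFA\|\le R$, the wave at the screen is given by the convergent series

$$\psi_T=T_2\sum_{n=0}^\infty(FBFA)^nFT_1\psi_0 . \tag{3}$$

The term $n=0$ is the direct wave $\psi_{\rm dir}=\psi_1+\psi_2$, where $\psi_j=T_2F_jT_1\psi_0$. The term $n=1$ contains the loops $1\to2\to1$ and $2\to1\to2$ studied in Ref. [12]. We use the Sorkin parameter of that work,

$$\kappa(x)=\frac{I_T(x)-I(x)}{I_T(0)},\qquad I_T=|\psi_T|^2,\quad I=|\psi_{\rm dir}|^2, \tag{4}$$

for which $\kappa(0)\le1$.

This ratio can be large merely because few particles reach $x=0$. We therefore also consider the change in the detection probability itself,

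$$\Delta=\langle\psi_T,E\psi_T\rangle-\langle\psi_{\rm dir},E\psi_{\rm dir}\rangle , \tag{5}$$

where $0\le E\le1$ represents the detector. For a window on the screen, $\Delta$ is the integral of the numerator of Eq. (4). It cannot be inflated by a dark fringe or by postselection.

To compare with Ref. [12], we need the size of $\Delta$ in its model, where the particle flies freely between the slits on a time scale $\epsilon$. The exponent in Eq. (3) of that preprint describes two free flights of duration $2\epsilon$. The factor $K=(m/4\pi i\hbar\epsilon)^{1/2}$, however, appears only once, which gives the visibility the dimension of a length. Restoring the second factor, and writing $U_t$ for free evolution, we have

$$\psi_{{\rm et}12}=U_\tau F_1U_{2\epsilon}F_2U_{2\epsilon}f,\qquad f=F_1U_t\psi_0 .$$

Here $|f|$ is a Gaussian of width at most $\beta$, so $\int|f|\,dx\le\sqrt2\,\pi^{1/4}\beta^{1/2}\|\psi_1\|$. Also $\int F_2\,dx=\sqrt{2\pi}\beta$ and $\int F_1^2\,dx=\sqrt\pi\beta$. Bounding each kernel by $|K|$ gives

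$$\|\psi_{{\rm et}12}\|\le\delta\|\psi_1\|,\qquad \delta=\frac{m\beta^2}{2\hbar\epsilon},$$

and the same holds for the other loop. Since $\langle\psi_1,\psi_2\rangle\ge0$, we have $\|\psi_{\rm dir}\|^2\ge2\|\psi_1\|^2$. Every detector then obeys

$$|\Delta|\le(2\sqrt2\,\delta+2\delta^2)\,\|\psi_{\rm dir}\|^2. \tag{6}$$

The enhanced neutron setup of Ref. [12] has $\beta=12\,\mu$m, $d=475\,\mu$m and $\epsilon=132$ ms, so $\delta\approx0.0086$. Its loops change the count rate of any detector by less than 2.5% of the flux through the slits. The figure is 5% if each flight lasts $\epsilon$.

## III. Fringe visibility and Sorkin parameter to all orders

Free flight is inefficient because most of the wave leaving one slit misses the other. We remove this loss by imaging. We use the paraxial approximation, with longitudinal velocity $v_z=\hbar k/m$.

Place the mask at the center of a guide with potential $m\omega^2x^2/2$ in the region $|z|<2L$, where $L=\pi v_z/2\omega$. Put lossless mirrors with reflection amplitude $r$, $|r|^2=R$, at $z=\pm L$. A trip from the mask to a mirror and back takes half an oscillator period. It multiplies the $j$th oscillator state by $e^{-i\pi(j+1/2)}$, and so it acts as $-i\Pi$, where $\Pi\psi(x)=\psi(-x)$. Hence $A=B=-ire^{2ikL}\Pi$ and

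$$FBFA=Re^{i\phi}F(x)F(-x),\qquad \phi=4kL+2\arg r-\pi. \tag{7}$$

The term $-\pi$ in the axial phase $\phi$ is the Gouy phase of one loop.

Each slit is now imaged onto the other, so the only loops are $1\to2\to1$, $2\to1\to2$ and their repetitions. If one slit is closed, then $F(x)F(-x)=0$ and all loops disappear. Thus $\psi_1$ and $\psi_2$ are the actual single-slit waves. For symmetric illumination $\kappa$ follows from two measured intensities,

$$\kappa(0)=1-\frac{4|\psi_1(0)|^2}{I_T(0)}. \tag{8}$$

A passage through either half of the guide also acts as $-i\Pi$. If $t$ and $\tau$ are the times of free flight before and after the guide, Eq. (3) becomes, up to a constant phase,

$$\psi_T=(1-R)\sum_{n=0}^\infty(Re^{i\phi})^n\,U_\tau F^{2n+1}U_t\psi_0 . \tag{9}$$

For Gaussian slits the $n$th term is an ordinary two-slit wave with slit width $\beta/\sqrt{2n+1}$. For uniform collimated illumination and a distant screen, the amplitude on the axis is proportional to this width. Therefore

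$$\kappa(0)=1-\left|\sum_{n=0}^\infty\frac{(Re^{i\phi})^n}{\sqrt{2n+1}}\right|^{-2}. \tag{10}$$

At $\phi=0$ all terms are positive and $x=0$ is the brightest point of the pattern. For $R=0.8$ the first seven terms add up to more than $2.24$. This gives $\kappa(0)>0.80$, in particular for the slits of Ref. [12].

For sharp slits $F^2=F$, so $\psi_T=\psi_{\rm dir}/(1-Re^{i\phi})$. Scanning $\phi$ produces fringes of visibility $\mathcal V=2R/(1+R^2)$, and

$$\kappa(0)=(1+R^2)\,\mathcal V\cos\phi-R^2,\qquad R=\frac{\mathcal V}{1+\sqrt{1-\mathcal V^2}}. \tag{11}$$

This holds for any visibility. To first order it has the form $\kappa=\mathcal V\cos\phi$ found in Ref. [12].

From now on this setup is taken with sharp slits and a symmetric incident beam contained in them. Such a beam is prepared by a copy of the mask at the entrance of the guide, which is imaged onto the slits. Probabilities then refer to the flux that the bare double slit would transmit, as in Eq. (6). At $\phi=0$ we have $\|\psi_T\|=1$ and $\|\psi_{\rm dir}\|=1-R$, so for the whole screen

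$$\Delta=\kappa(0)=2R-R^2. \tag{12}$$

## IV. Maximizing the Sorkin parameter

We now ask whether any apparatus can exceed Eq. (12). The answer changes at two thresholds,

$$R_1=\frac{3-\sqrt5}{2}\approx0.382,\qquad R_2=2\sqrt2-2\approx0.828 .$$

Between them we use a parameter $\alpha$ with $1-1/\sqrt2\le\alpha\le(\sqrt5-1)/2$. Let $s$ be the smaller root of the quadratic equation

$$(\alpha-s)(1-2\alpha s+\alpha^2s)=(1-\alpha)(1-2\alpha+\alpha^2s), \tag{13}$$

and set

$$D=1-\alpha^2s,\qquad h=\frac{(1-\alpha s)^2+s(1-\alpha)^2}{D},\qquad R=1-\frac{2\alpha^2h}{D}. \tag{14}$$

Appendix 2 shows that $0\le s\le\alpha$ and that every $R$ in $[R_1,R_2]$ arises in this way. Our main result is the following.

*For every apparatus satisfying Eqs. (1) and (2), and for every mask, incident state and detector,*

$$-(2R-R^2)\le\Delta\le\Delta_{\max}(R)=
\begin{cases}
2R-R^2, & 0\le R\le R_1,\\[2pt]
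h^2/(1-s^2), & R_1\le R\le R_2,\\[2pt]
1, & R_2\le R<1 .
\end{cases} \tag{15}$$

*For every $R$ the upper bound is attained in a double-slit experiment with spin-1/2 particles whose loops all pass through both slits. In this experiment $\kappa(0)$ equals $2R-R^2$, $1-s^2$ and $1$ in the three ranges, respectively.*

The inequalities are proved in Appendix 1. They extend to mixed states by linearity. We do not claim that the lower bound is attained.

For $R\le R_1$ the setup of section III is therefore optimal. For larger $R$ we add the spin of the neutron, keeping the guide independent of spin. Let each mirror reflect one spin state with probability $R$ and transmit the orthogonal state completely. A uniform magnetic field between the mirrors rotates the spin by $\Omega$ in each traversal, in either direction. If the downstream mirror reflects the spinor $n$, we let the upstream mirror reflect $\Omega n$, and we put $b=\Omega^2n$. Referred to the downstream mirror, the spin part of one loop is

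$$Re^{i\phi}\,\Omega\,|\Omega n\rangle\langle\Omega n|\,\Omega\,|n\rangle\langle n|=Re^{i\phi}|b\rangle\langle n| .$$

Any pair of real unit spinors $n,b$ can be obtained, by taking for $\Omega$ the rotation through half the angle between them.

We prepare the spin state $\chi$ and detect behind an analyzer that selects $\chi'$. The first rotation and the transmission phases of the mirrors are absorbed in these two states. Define

$$u=(1-R|b\rangle\langle b|)^{1/2}\chi,\qquad g=(1-R|n\rangle\langle n|)^{1/2}\chi'. \tag{16}$$

The direct and total waves behind the analyzer are the normalized two-slit wave multiplied by amplitudes $a_0$ and $a$. At $\phi=0$ these are

$$a_0=\langle g,u\rangle,\qquad a=a_0+\frac{R\,\langle g,b\rangle\langle n,u\rangle}{1-R\langle n,b\rangle}. \tag{17}$$

Thus $\Delta=|a|^2-|a_0|^2$ and $\kappa(0)=1-|a_0/a|^2$, and Eq. (8) still holds. Appendix 2 gives spinors with $a=h/(1-s^2)$ and $a_0=sa$, which attain the middle line of Eq. (15).

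The end point $R=R_2$ can be checked directly. With $\alpha=1-1/\sqrt2$, take

$$n=(\cos\tfrac\pi8,\sin\tfrac\pi8),\quad b=(\cos\tfrac\pi8,-\sin\tfrac\pi8),\quad u=\sqrt\alpha\,(1,1),\quad g=\sqrt\alpha\,(1,-1).$$

The magnetic axes of the mirrors then differ by $45^\circ$, and the spin precesses by $45^\circ$ per traversal. Since $1-R_2=2\alpha^2$, both states are normalized:

$$\|\chi\|^2=\|\chi'\|^2=2\alpha+\frac{\alpha^2R_2}{1-R_2}=1 .$$

Equation (17) gives

$$a_0=0,\qquad a=\frac{R_2/2}{1-R_2/\sqrt2}=1 . \tag{18}$$

With one slit open the screen is dark everywhere. With both open it receives the entire beam, all of it along looped trajectories. Hence $\kappa(0)=\Delta=1$, which is the largest value either quantity can take. The same apparatus is admissible for every $R\ge R_2$.

These optima require coherence over the duration of a loop. Suppose instead that $B$ carries a uniformly random phase, as it effectively does for a broad energy spectrum. Different loop orders then add in probability. Put $u_j=(FBFA)^jFT_1\psi_0$. Equation (1) gives $\|T_2u_j\|^2\le\|u_j\|^2-\|u_{j+1}\|^2$, and so the averaged effect satisfies

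$$0\le\overline\Delta\le\sum_{j\ge1}\|T_2u_j\|^2\le\|u_1\|^2\le R^2. \tag{19}$$

This bound is also attained. Choose $b\perp n$, $\chi=n$ and $\chi'=b$. Only the one-loop wave passes the analyzer, so $\kappa(0)=1$ and $\Delta=R^2$ for every $\phi$. Classical particles obey the same limit $R^2$, since a loop requires two returns. The excess of $\Delta_{\max}$ over $R^2$ is therefore due to interference between loop orders.

The table compares the three results. Its third and fourth rows correspond to $\alpha=0.5$ and $\alpha=0.4$.

| $R$ | $\Delta_{\max}$ | $\kappa(0)$ at the optimum | Without spin, Eq. (12) | Without coherence, Eq. (19) |
|---|---|---|---|---|
| 0.200 | 0.360 | 0.360 | 0.360 | 0.040 |
| 0.382 | 0.618 | 0.618 | 0.618 | 0.146 |
| 0.545 | 0.806 | 0.821 | 0.793 | 0.297 |
| 0.687 | 0.937 | 0.946 | 0.902 | 0.472 |
| 0.828 | 1 | 1 | 0.971 | 0.686 |

For neutrons of wavelength 2 nm and $L=0.5$ m we have $\omega\approx620\ {\rm s}^{-1}$, and one loop lasts about 10 ms. This is shorter than the delay over which Ref. [12] assumes coherence. It still demands $\delta k/k\ll(1-R)/4kL$, of order $10^{-10}$ or less, which is far beyond ordinary cold-neutron beams. The setup that attains Eq. (19) has no such requirement. It needs only a velocity spread small enough to preserve the imaging and the precession angle.

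## V. Concluding remarks

We summed the looped trajectories of a double slit to all orders and found the largest increase they can produce in a detection probability, for every return probability $R$. One mode is optimal up to $R=(3-\sqrt5)/2$, and two modes always suffice. From $R=2\sqrt2-2$ on, the loops can carry the whole beam, with $\kappa=1$ at the central maximum. By comparison, the free-flight setup for which $|\kappa|\approx0.2$ was reported affects at most a few percent of the flux.

The optimal setups use ideal guides and mirrors, and we have not addressed how to build them for neutrons. Our results do not change the small estimates for a bare screen, and they do not cover the kinked paths within the slit plane considered in Refs. [5,16].

The proof of Eq. (15) does not use the number of slits. In a triple-slit test with fixed surroundings, the direct terms cancel in Sorkin's combination of seven probabilities. Loops therefore contribute at most $7\Delta_{\max}(R)$ to its modulus, so a limit on back-reflection gives a limit on this systematic effect.

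## Appendix 1: Proof of the bounds

The case $R=0$ is trivial, so let $R>0$. Replace $T_1$ by $FT_1$, $B$ by $FBF$ and $T_2$ by $E^{1/2}T_2$. This preserves Eqs. (1) and (2). With

$$G=T_2(1-BA)^{-1}T_1,\qquad G_0=T_2T_1,$$

we have $\Delta=\|G\psi_0\|^2-\|G_0\psi_0\|^2$. For $0\le s<1$, the triangle and Cauchy–Schwarz inequalities give

$$\|\psi-s\psi'\|\le h\ \Longrightarrow\ \|\psi\|^2\le(s\|\psi'\|+h)^2\le\|\psi'\|^2+\frac{h^2}{1-s^2}. \tag{20}$$

For the upper bound it is therefore enough to prove $\|G-sG_0\|\le h$ for suitable $s$ and $h$.

*Reduction to a Hermitian problem.* On two copies of the Hilbert space define $\mathcal T=T_1\oplus T_2^\dagger$ and $\mathcal B=B\oplus A^\dagger$, and let $J$ exchange the copies. Equations (1) and (2) become

$$\mathcal T\mathcal T^\dagger+\mathcal B\mathcal B^\dagger\le1,\qquad\|\mathcal B\|^2\le R. \tag{21}$$

The operator $Z=\mathcal B^\dagger J\mathcal B$ is Hermitian, with $\|Z\|\le R$. For Hermitian $\Gamma$ with $\|\Gamma\|\le1$, define the Hermitian operator

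$$W(\Gamma)=\mathcal T^\dagger J\mathcal T+\mathcal T^\dagger J\mathcal B\;\Gamma(1-Z\Gamma)^{-1}\,\mathcal B^\dagger J\mathcal T .$$

Expanding the inverse gives $W(J)=\mathcal T^\dagger J\sum_{j\ge0}(\mathcal BJ\mathcal B^\dagger J)^j\mathcal T$. Since $\mathcal BJ\mathcal B^\dagger J=BA\oplus A^\dagger B^\dagger$, we find

$$W(J)=\begin{pmatrix}0&G^\dagger\\G&0\end{pmatrix},\qquad W(0)=\begin{pmatrix}0&G_0^\dagger\\G_0&0\end{pmatrix}.$$

Hence $\|G-sG_0\|$ is the supremum of $\langle\Psi,[W(J)-sW(0)]\Psi\rangle$ over unit vectors $\Psi$.

Along the path $\Gamma=J+\theta(1-J)$, $0\le\theta\le1$,

$$\frac{d}{d\theta}\left[\Gamma(1-Z\Gamma)^{-1}\right]=(1-\Gamma Z)^{-1}(1-J)(1-Z\Gamma)^{-1}\ge0 .$$

It follows that $W(J)\le W(1)$.

For a unit vector $\Psi$ put

$$u=\mathcal T\Psi,\qquad y=(1-Z)^{-1}\mathcal B^\dagger Ju,\qquad w=\mathcal By,\qquad v=u+w .$$

Then $y=\mathcal B^\dagger Jv$, so $\|y\|^2=\langle w,Jv\rangle$. Consequently $\langle\Psi,W(1)\Psi\rangle=\langle u,Jv\rangle=\langle v,Jv\rangle-\|y\|^2$, and

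$$\langle\Psi,[W(J)-sW(0)]\Psi\rangle\le\langle v,Jv\rangle-s\langle u,Ju\rangle-\|y\|^2. \tag{22}$$

Equation (21) also gives, for all real $\xi,\eta$,

$$\|\xi u+\eta w\|^2\le\xi^2+\eta^2\|y\|^2,\qquad\|w\|^2\le R\|y\|^2. \tag{23}$$

Let $S(u,w)=\|u+w\|^2-s\|u\|^2$. Suppose that $Q$ is a real linear combination of $\|u\|^2$, ${\rm Re}\langle u,w\rangle$ and $\|w\|^2$, with $Q\pm S\ge0$ for all pairs of vectors. Splitting $u$ and $w$ into the eigenspaces $J=\pm1$ gives

$$\langle v,Jv\rangle-s\langle u,Ju\rangle=S(u_+,w_+)-S(u_-,w_-)\le Q(u,w).$$

By Eq. (22), it remains to find such a $Q$ for which Eq. (23) implies $Q\le h+\|y\|^2$.

*The range $R\le R_1$.* Take $s=1-R$, $h=1-s^2$ and

$$Q=h\|v\|^2+\frac{s^2}{R}\|w\|^2 .$$

Equation (23) gives $Q\le h+(h+s^2)\|y\|^2=h+\|y\|^2$. Moreover,

$$Q-S=\frac sR\|Rv-w\|^2,$$

$$Q+S=R(2+s)\|v\|^2+2s\,{\rm Re}\langle v,w\rangle+\frac{s(s-R)}{R}\|w\|^2 .$$

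The last form has a positive first coefficient and determinant $2s(s^2+s-1)$. It is therefore nonnegative for $s\ge(\sqrt5-1)/2$, that is, for $R\le R_1$. Equation (20) yields $\Delta\le1-s^2=2R-R^2$.

*The range $R_1\le R\le R_2$.* With the parameters of Eqs. (13) and (14), take

$$Q=\frac{\|v-\alpha su\|^2+s\|\alpha v-u\|^2}{D}.$$

Then $Q-S=2s\|\alpha v-u\|^2/D$ and $Q+S=2\|v-\alpha su\|^2/D$ are both nonnegative. In terms of $u$ and $w$,

$$Q=h\|u\|^2+2p\,{\rm Re}\langle u,w\rangle+c\|w\|^2,\qquad p=\frac{1-2\alpha s+\alpha^2s}{D},\quad c=\frac{1+\alpha^2s}{D}. \tag{24}$$

The determinant of this form is $s[\alpha(1-\alpha s)+1-\alpha]^2/D^2=s$, and Eq. (14) gives $h(c-1)=s(1-R)$. Hence

$$hc-p^2=s,\qquad p^2+sR=h. \tag{25}$$

Using Eq. (23),

$$hQ=\|hu+pw\|^2+s\|w\|^2\le h^2+(p^2+sR)\|y\|^2=h\,(h+\|y\|^2).$$

Equation (20) yields $\Delta\le h^2/(1-s^2)$.

*The range $R\ge R_2$.* We return to a single copy of the Hilbert space, with $u=T_1\psi_0$, $w=BAv$ and $v=u+w$. Equation (1) gives $\|T_2v\|^2\le\|v\|^2-\|Av\|^2\le1$, so $\Delta\le1$.

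*The lower bound.* With the same vectors and $s=1-R$,

$$\|u-sv\|^2=R\|u\|^2+s\|w\|^2-Rs\|v\|^2 .$$

We have $\|w\|\le R\|v\|$, $\|u\|\le(1+R)\|v\|$ and $\|u\|\le1$. Therefore

$$\|u-sv\|^2\le R\|u\|^2-Rs^2\|v\|^2\le\frac{4R^2}{(1+R)^2}\le(1-s^2)^2 .$$

Equation (20) with $\psi=T_2u$ and $\psi'=T_2v$ gives $-\Delta\le1-s^2=2R-R^2$.

## Appendix 2: Formulae for the optimal spinors

The difference between the two sides of Eq. (13) is

$$q(s)=\alpha(2-\alpha)s^2-(1+3\alpha^2-2\alpha^3)s+4\alpha-2\alpha^2-1 .$$

On the stated interval of $\alpha$,

$$q(0)\ge0,\qquad q(\alpha)=-(1-\alpha)^2(1-\alpha-\alpha^2)\le0,\qquad q(1)=-2(1-\alpha)^3<0 .$$

The smaller root therefore lies in $[0,\alpha]$ and is continuous in $\alpha$. It vanishes only at $\alpha=1-1/\sqrt2$, where $h=1$ and $R=R_2$. At $\alpha=(\sqrt5-1)/2$ we have $s=h=\alpha$ and $R=R_1$. By continuity $R$ takes every value in between.

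In this appendix all vectors are real two-component spinors and $J={\rm diag}(1,-1)$. Define

$$a=\frac{h}{1-s^2},\qquad X=\frac{a(1-\alpha s^2)}{\alpha D},\qquad Y=\frac{a(\alpha-s)}{D},$$

$$u=(\alpha\sqrt X,\sqrt Y),\qquad v=(\sqrt X,\alpha s\sqrt Y),\qquad w=v-u .$$

Substitution gives

$$\langle u,Jv\rangle=a,\qquad\langle u,Ju\rangle=sa,\qquad N\equiv\langle w,Jv\rangle=\frac a\alpha\left[1-\alpha+\alpha s(\alpha-s)\right]>0 . \tag{26}$$

With $p$ and $c$ from Eq. (24), one checks component by component that

$$hu+pw=J(v-su)\equiv\zeta,\qquad pu+cw=Jv. \tag{27}$$

From Eq. (26),

$$\langle u,\zeta\rangle=h,\qquad\langle w,\zeta\rangle=\frac a\alpha(1-\alpha)(1-\alpha s)=pN. \tag{28}$$

After clearing denominators, the last equality is Eq. (13) multiplied by $\alpha s$.

The scalar products of Eqs. (27) with $w$ are

$$h\langle u,w\rangle+p\|w\|^2=pN,\qquad p\langle u,w\rangle+c\|w\|^2=N .$$

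Eliminating $\langle u,w\rangle$ and using Eq. (25) gives $s\|w\|^2=sRN$. Thus $\|w\|^2=RN$, and this extends to $s=0$ by continuity. We now choose

$$b=w/\|w\|,\qquad n=Jb,\qquad g=Ju .$$

We first check that these spinors correspond to normalized states. The matrix

$$M=|u\rangle\langle u|+R|b\rangle\langle b|=|u\rangle\langle u|+|w\rangle\langle w|/N$$

satisfies $M\zeta=\zeta$ by Eqs. (27) and (28). Its expectation value in the direction orthogonal to $u$ is at most $R<1$, so 1 is its larger eigenvalue. The matrix $(1-R|b\rangle\langle b|)-|u\rangle\langle u|$ is therefore positive semidefinite and singular. This means that $\chi=(1-R|b\rangle\langle b|)^{-1/2}u$ is a unit vector. So is $\chi'=J\chi$, and Eq. (16) holds.

Finally, $R\,b\,\langle n,v\rangle=RNw/\|w\|^2=w$. Hence $v=(1-R|b\rangle\langle n|)^{-1}u$ is the sum over all loops. By Eq. (26), the total amplitude is $\langle g,v\rangle=a$ and the direct amplitude is $\langle g,u\rangle=sa$. We conclude that

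$$\Delta=a^2(1-s^2)=\frac{h^2}{1-s^2},\qquad\kappa(0)=1-s^2 .$$

For every $\alpha$ this equals the upper bound of Appendix 1. It is therefore the maximum at the corresponding $R$, and in particular it depends on $\alpha$ only through $R$.

## References

[1] H. Yabuki, Int. J. Theor. Phys. **25**, 159 (1986).

[2] R. D. Sorkin, Mod. Phys. Lett. A **9**, 3119 (1994).

[3] U. Sinha, C. Couteau, T. Jennewein, R. Laflamme, and G. Weihs, Science **329**, 418 (2010).

[4] H. De Raedt, K. Michielsen, and K. Hess, Phys. Rev. A **85**, 012101 (2012).

[5] R. Sawant, J. Samuel, A. Sinha, S. Sinha, and U. Sinha, Phys. Rev. Lett. **113**, 120406 (2014).

[6] A. Sinha, A. H. Vijay, and U. Sinha, Sci. Rep. **5**, 10304 (2015).

[7] J. P. Cotter *et al.*, Sci. Adv. **3**, e1602478 (2017).

[8] A. R. Barnea, O. Cheshnovsky, and U. Even, Phys. Rev. A **97**, 023601 (2018).

[9] G. Rengaraj, U. Prathwiraj, S. N. Sahoo, R. Somashekhar, and U. Sinha, New J. Phys. **20**, 063049 (2018).

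[10] O. S. Magaña-Loaiza *et al.*, Nat. Commun. **7**, 13987 (2016).

[11] P. Namdar *et al.*, Phys. Rev. A **107**, 032211 (2023).

[12] C. H. S. Vieira, H. Alexander, G. de Souza, M. D. R. Sampaio, and I. G. da Paz, arXiv:1705.07156 (2017).

[13] I. G. da Paz, C. H. S. Vieira, R. Ducharme, L. A. Cabral, H. Alexander, and M. D. R. Sampaio, Phys. Rev. A **93**, 033621 (2016).

[14] J. G. G. de Oliveira Jr., G. de Souza, L. A. Cabral, I. G. da Paz, and M. Sampaio, arXiv:1705.09592 (2017).

[15] J. O. de Almeida, M. Lewenstein, and J. Q. Quach, arXiv:2007.05279 (2020).

[16] F. C. V. de Brito, C. H. S. Vieira, I. G. da Paz, J. B. Araujo, and M. Sampaio, arXiv:2103.02674 (2021).

[17] G. G. Rozenman and J. W. M. Bush, arXiv:2611.40334 (2026).

[18] R. Redheffer, J. Math. and Phys. **41**, 1 (1962).

[19] P. Boonserm and M. Visser, arXiv:1101.4014 (2011).

[20] H. Paul and M. Pavičić, Int. J. Theor. Phys. **35**, 2085 (1996).
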